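\documentclass[11pt]{amsart}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\grad}{\nabla}
\newcommand{\eps}{\epsilon}
\newcommand{\abar}{\overline{\alpha}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\pf}[1][Proof]{\vspace{.5\baselineskip}\noindent{\em #1.}\quad}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prob}{Problem}

\begin{document}

\title[Composite membranes in convex domains]
{Non-uniqueness and non-convexity of optimal composite membranes in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An optimal configuration in a bounded domain $\Omega\subset\R^n$ is a set $D$ of
prescribed volume that minimizes the first Dirichlet eigenvalue of
$-\Delta+\alpha\chi_D$. Chanillo, Grieser, Imai, Kurata and Ohnishi conjectured
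that for convex $\Omega$ the set $D$ is unique and $\Omega\setminus D$ is convex.

We disprove both assertions. Uniqueness fails in every dimension $n\geq4$, and
convexity fails for $n=4$ and for every $n\geq 8$. The domain can be a
rectangular box, or smooth with positive curvature, and the densities of the two
materials can be arbitrarily close to each other.
\end{abstract}

\maketitle

\section{Problem and Main Results}\label{secintro}

The composite membrane problem has the following physical form.
\begin{quote}{\bf Problem (P) }
Fixed amounts of two materials, of densities $h<H$, are to fill a given region.
Which arrangement gives the lowest fundamental tone when the boundary is held fixed?
\end{quote}
We use the formulation of [CGIKO]. Let $\Omega\subset\R^n$ be a bounded Lipschitz
domain with first Dirichlet eigenvalue $\mu_\Omega$, and let $\alpha>0$ and
$0<A<|\Omega|$. Write $\lambda_\Omega(\alpha,D)$ for the first Dirichlet
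eigenvalue of $-\Delta+\alpha\chi_D$, and put
$$\Lambda_\Omega(\alpha,A)=\inf\{\lambda_\Omega(\alpha,D):\ D\subset\Omega,\ |D|=A\}.$$
A minimizer $D$ is an {\em optimal configuration}. We call its complement
$E=\Omega\setminus D$, of volume $m=|\Omega|-A$, an {\em optimal set} for
$(\Omega,\alpha,m)$. Sets that agree almost everywhere are identified throughout,
also when we speak of convexity.

Optimal configurations exist and are sublevel sets of the corresponding
eigenfunction $u$. Problem (P) corresponds to the range $\alpha\leq\abar_\Omega(A)$,
where $\abar_\Omega(A)\geq\mu_\Omega$ is the solution of $\Lambda_\Omega(\alpha,A)=\alpha$.
If $\alpha<\abar_\Omega(A)$, all level sets of $u$ have measure zero. For these facts see
[CGIKO, Theorems 1 and 13, Proposition 10].

The same paper shows that symmetry, and hence uniqueness, fails on thin annuli and on
dumbbells. For convex domains its results point the other way: reflection
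symmetries are inherited by $D$, the ball has a unique optimal configuration, and
$E$ is convex if $\partial\Omega$ is $C^2$ and $\alpha<\alpha_0(A,\Omega)$.
Conjecture 1 of [CGIKO] asserts that for every convex $\Omega$, at least when
$\alpha\leq\abar_\Omega(A)$,
\begin{enumerate}
\item[(U)] there is only one optimal configuration $D$;
\item[(C)] $\Omega\setminus D$ is convex.
\end{enumerate}
We show that both statements are false within this range of $\alpha$.

\begin{theorem}\label{thuniq}
Let $n\geq4$ and $0<\eta<1$. There are a rectangular box $\Omega\subset\R^n$ and numbers
$A\in(0,|\Omega|)$, $\alpha\in(0,\eta\mu_\Omega)$ for which there are two different
optimal configurations.
\end{theorem}

\begin{theorem}\label{thconv}
Let $n=4$ or $n\geq8$, and let $0<\eta<1$. There are a rectangular box $\Omega\subset\R^n$
and numbers $A\in(0,|\Omega|)$, $\alpha\in(0,\eta\mu_\Omega)$ such that no optimal
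configuration has a convex complement.
\end{theorem}

Corners and flat faces are not responsible: {\em both theorems also hold with a smooth
convex domain of positive curvature in place of the box.} We prove this along with them.

In the correspondence with Problem (P) one has $1-h/H=\alpha/\Lambda_\Omega(\alpha,A)$
[CGIKO, Theorem 13], and this is at most $\alpha/\mu_\Omega$. So we obtain:

\begin{cor}
On convex domains, Problem {\rm(P)} can have several solutions if $n\geq4$. The heavy
material can be forced to occupy a non-convex set if $n=4$ or $n\geq8$. Both happen with
$H/h$ arbitrarily close to $1$.
\end{cor}

In particular, in the dimensions of Theorem \ref{thconv} the threshold
$\alpha_0(A,\Omega)$ cannot be replaced by any fixed multiple of $\mu_\Omega$.
We do not decide the conjecture for $n=2,3$, nor statement (C) for $n=5,6,7$.

Our boxes have $d$ long and $l$ short sides, $d+l=n$, and $E$ is concentrated near the center.
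After rescaling, $E$ solves a limit problem: it attracts itself through the Newtonian
kernel of $\R^d$, and it is confined by a quadratic potential in all $n$ directions.
Theorem \ref{thuniq} comes from a jump in this problem, from a long needle to a
concentrated set. For Theorem \ref{thconv} we compare the virial identities of the
limit problem with the free boundary condition at the tip of $E$. Together they
require more concentration of mass than a convex body allows.

\vspace{.5\baselineskip}
The uniqueness question also appears as Problem 1 in [CGK]. The closest earlier result
known to us is the weak uniqueness theorem of Chanillo and Kenig [CK]: for almost
every $A$, all optimal pairs have the same free boundary level. Regularity of the free
boundary in the plane is proved in [CKT], and for more general problems in [FMP]. For
sign-changing weights, nearly spherical optimal sets of small volume are obtained in [FV].

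Non-convex level sets for semilinear equations in convex domains were constructed in [HNS]
and, for stable solutions, in [Z]. Those examples do not concern optimal
configurations. In the other direction, uniqueness and convexity hold for the planar
Lane--Emden equation; see [Li] for ground states, and [BCDT], [CLPZZ] for all positive solutions.
Our limit problem is of the type used for self-gravitating gases [AB] and in
aggregation--diffusion. In the latter setting, [DYY] identifies the diffusion exponent $2$ as
the threshold for uniqueness. This fits Theorem \ref{thuniq}, since a needle in $\R^n$ has
effective exponent $1+2/(n-1)$, but we use no result from these papers.

\vspace{.5\baselineskip}
Section \ref{secbasic} derives the limit problem. Sections \ref{secuniq} and
\ref{secconv} prove Theorems \ref{thuniq} and \ref{thconv}. Section \ref{secopen} lists
what remains open, and the Appendix states the standard facts (A1)--(A4) that we use.

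\section{Basic results}\label{secbasic}

\subsection{Dependence on the data}

\begin{lem}\label{lemcpt}
Let $\Omega_j\subset\Omega$ be Lipschitz domains such that every compact subset of
$\Omega$ lies in $\Omega_j$ for large $j$. Let $\alpha_j\to\alpha\in(0,\mu_\Omega)$, and let
$E_j$ be optimal for $(\Omega_j,\alpha_j,m)$, where $0<m<|\Omega|$. Then a subsequence of $E_j$ converges in
measure to an optimal set for $(\Omega,\alpha,m)$.
\end{lem}

\pf
Let $k$ be the minimum of $\int|\grad u|^2-\alpha\int_Eu^2$ over $|E|=m$ and
$u\in H^1_0(\Omega)$ with $\|u\|_2=1$. Let $k_j$ be the corresponding minimum for $(\Omega_j,\alpha_j)$.
Test functions with compact support give $\limsup k_j\leq k$. Along a subsequence the
normalized eigenfunctions converge to some $u$, weakly in $H^1_0(\Omega)$ and strongly in $L^2$, and
$\chi_{E_j}\weakto\theta$ with $0\leq\theta\leq1$, $\int\theta=m$. Hence
$\int|\grad u|^2-\alpha\int\theta u^2\leq k$.

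By the bathtub principle there is a set
$E$ of volume $m$ with $\int_Eu^2\geq\int\theta u^2$. So $E$ is optimal, $u$ is its
eigenfunction, and equality holds. The level sets of $u$ are null, so $\theta=\chi_E$.
Weak convergence of characteristic functions to a characteristic function is strong.
\qed

\subsection{The limit problem}

Fix integers $d\geq2$ and $l\geq1$ with
\begin{equation}\label{eqsub}
n=d+l,\qquad (d-2)l<2d .
\end{equation}
We shall use $(d,l)=(n-1,1)$ and $(d,l)=(2,n-2)$. Points of $\R^n$ are written $(x,z)$,
with $x=(x_1,y)\in\R\times\R^{d-1}$ and $z\in\R^l$. Let $K(x)=|x|^{2-d}$ if $d\geq3$ and
$K(x)=-\log|x|$ if $d=2$. Let $c_d>0$ be such that $c_dK$ is the fundamental solution of $-\Delta$ in $\R^d$.

For $\beta,s>0$ put $V=sx_1^2+|y|^2+|z|^2$. For $F\subset\R^n$ with $|F|=1$ and $\int_FV<\infty$ put
$$\rho(x)=\int\chi_F(x,z)\,dz,\qquad W(F)=\frac12\iint K(x-x')\rho(x)\rho(x')\,dx\,dx',$$
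$$J(F)=J_{\beta,s}(F)=\beta W(F)-\int_FV .$$
A {\em maximizer} is a set that maximizes $J$ among such sets. We write
$$P=s\int_Fx_1^2,\qquad Y=\int_F|y|^2,\qquad Z=\int_F|z|^2,\qquad T=Y+Z .$$
These definitions, and the next lemma, also apply to densities $0\leq\theta\leq1$ of
integral one in place of $\chi_F$.

\begin{lem}\label{lemyoung}
We have $\int\rho^{1+2/l}\leq CZ$. There are $\vartheta\in(0,1)$ and a function $\omega$
with $\omega(t)\to0$ as $t\to0$ such that
$$\iint_{|x-x'|<t}|K(x-x')|\rho(x)\rho(x')\leq\omega(t)Z^\vartheta .$$
In particular $W\leq C(1+Z^\vartheta)$.
\end{lem}

\pf
Among densities on $\R^l$ of mass $\rho(x)$ bounded by one, only the centered ball minimizes
the second moment. This gives the first claim. By \eqref{eqsub} we can choose $r>\max(1,l/2)$ with
$K\in L^r_{\rm loc}(\R^d)$. By Young's inequality the double integral is at most
$\|K\|_{L^r(|x|<t)}\|\rho\|_q^2$, where $1/q=1-1/(2r)$. Interpolation between $L^1$ and
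$L^{1+2/l}$ gives $\|\rho\|_q^2\leq(\int\rho^{1+2/l})^{l/(2r)}$.
\qed

\subsection{Relation of the two problems}

For small $\eps>0$ put $\delta=\eps^l$ and
$$B=\Big\{x\in\R^d:\ |x_1|<\frac{\pi}{2\sqrt s},\ |y_i|<\frac\pi2\Big\},\qquad
\Omega_\eps=\eps^{-1}B\times\Big(-\frac{\pi\delta}2,\frac{\pi\delta}2\Big)^l,$$
$$S_\eps(x,z)=(x,\delta\eps z),\qquad m_\eps=(\delta\eps)^l,\qquad
\alpha_\eps(\beta)=\frac{(\pi/2)^l}{2c_d}\,\beta\,\eps^{2-l}.$$
Since $\mu_{\Omega_\eps}\geq\delta^{-2}$, we have
\begin{equation}\label{eqsmall}
\alpha_\eps(\beta)/\mu_{\Omega_\eps}\leq C\beta\eps^{2+l}.
\end{equation}

\begin{prop}\label{proplimit}
Fix $s>0$. Let $\eps_j\to0$ and $\beta_j\to\beta>0$, and let $E_j$ be optimal for
$(\Omega_{\eps_j},\alpha_{\eps_j}(\beta_j),m_{\eps_j})$. Then a subsequence of
$F_j=S_{\eps_j}^{-1}E_j$ converges in measure to a maximizer $F$ of $J_{\beta,s}$.
If $d\geq3$, then also $W(F_j)\to W(F)$ along this subsequence.
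\end{prop}

In particular, maximizers exist.

\pf
We drop the index $j$, and mostly also $\eps$. Let
$\psi_0(x)=\cos(\sqrt s\,x_1)\prod\cos y_i$ and $\phi(z)=\prod\cos z_i$. Then
$\psi=\psi_0(\eps x)\phi(z/\delta)$ is the ground state of $\Omega$. Put
$Q(w)=\int_\Omega(|\grad w|^2-\mu_\Omega w^2)$. For any $E\subset\Omega$ with $|E|=m$,
$$\lambda_\Omega(\alpha,\Omega\setminus E)=\alpha+\mu_\Omega-\gamma,\qquad
\gamma=\gamma(E)=\max_u\frac{\alpha\int_Eu^2-Q(u)}{\int u^2}>0 .$$
So optimal sets maximize $\gamma$. The estimates of Steps 1 and 2 are uniform in $E$.

{\em Step 1. There is $\kappa>0$ such that for all $w\in H^1_0(\Omega)$ with $w\perp\psi$,}
\begin{equation}\label{eqform}
\alpha\int_Ew^2+\gamma\int w^2\leq C\eps^\kappa Q(w).
\end{equation}
Write $w=w_0(x)\phi(z/\delta)+w_1$, with $w_1$ orthogonal to $\phi(z/\delta)$ for each $x$.
This splitting is orthogonal for $Q$, and $w_0\perp\psi_0(\eps\,\cdot)$. The spectral gaps of the two
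factors of $\Omega$ give
\begin{equation}\label{eqgap}
Q(w_1)\geq3\delta^{-2}\int w_1^2,\qquad Q(w_0\phi(z/\delta))\geq c\,\delta^l\int|\grad w_0|^2 .
\end{equation}

By \eqref{eqsub} we can choose $p$ with $d/2<p<n/l$. The measure $e(x)$ of the slice of $E$
over $x$ is at most $(\pi\delta)^l$ and has integral $m$. Hence $\|e\|_p\leq C\delta^l\eps^{l/p}$.
Sobolev's inequality on $\eps^{-1}B$ reads $\|w_0\|_{2p'}^2\leq C\eps^{d/p-2}\int|\grad w_0|^2$.
Therefore
$$\alpha\int_Ew^2\leq2\alpha\int e\,w_0^2+2\alpha\int w_1^2\leq C(\eps^{n/p-l}+\eps^{2+l})\,Q(w).$$
Applying this to $u=t\psi+w$ gives $\gamma\leq2\alpha m/\|\psi\|_2^2\leq C\eps^{2+d}$ for small $\eps$.
Since $Q(w)\geq c\eps^2\int w^2$, inequality \eqref{eqform} follows.

{\em Step 2. Expansion of $\gamma$.}
The positive eigenfunction can be normalized as $\psi+w$ with $w\perp\psi$. Hence
\begin{align*}
\gamma\|\psi\|_2^2&=\alpha\int_E\psi^2+\max_{w\perp\psi}
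\Big[2\alpha\int_E\psi w-Q(w)+\alpha\int_Ew^2-\gamma\int w^2\Big]\\
&=\alpha\int_E\psi^2+(1+O(\eps^\kappa))\,\alpha^2\max_{w\perp\psi}\Big[2\int_E\psi w-Q(w)\Big].
\end{align*}
The last maximum splits according to $w_0$ and $w_1$. By \eqref{eqgap}, the part $w_1$ contributes
$O(\delta^2m)$.

To write the other part, put $F=S_\eps^{-1}E$ and
$$r(x)=\int\chi_F(x,z)\,\psi_0(\eps x)\phi(\eps z)^2\,dz,\qquad
V_\eps=\eps^{-2}\big(1-\psi_0(\eps x)^2\phi(\eps z)^2\big).$$
Then $0\leq r\leq\rho$, $V_\eps\geq cV$ on $S_\eps^{-1}\Omega$, and $V_\eps\to V$ locally uniformly.
With the reduced Green function $\Gamma$ of $B$ from (A1), the part $w_0$ contributes
$2c_d\,m^2(\pi\delta/2)^{-l}W_\eps$, where
$$W_\eps=\frac1{2c_d}\iint\eps^{d-2}\Gamma(\eps x,\eps x')\,r(x)r(x')\geq0 .$$
Inserting the value of $\alpha$, we get
\begin{equation}\label{eqexp}
\eps^{-2}\Big(\frac{\gamma\|\psi\|_2^2}{\alpha m}-1\Big)
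=-\int_FV_\eps+(1+O(\eps^\kappa))\,\beta W_\eps+O(\eps^l).
\end{equation}

{\em Step 3. The limit.}
By (A1), $c_d^{-1}\eps^{d-2}\Gamma(\eps x,\eps x')=K_\eps(x,x')+\ell_\eps$, where $\ell_\eps=0$ if $d\geq3$ and
$\ell_\eps=\log(1/\eps)+{\rm const}$ if $d=2$. Here $K_\eps\leq C(1+K_+)$ everywhere, with $K_+=\max(K,0)$.
On bounded sets $|K_\eps|\leq C(1+|K|)$, and $K_\eps\to K$ uniformly away from the diagonal.

Let $J_\eps(F)$ be the left side of \eqref{eqexp} minus $\beta\ell_\eps/2$. Then $F_j$ maximizes $J_\eps$.
Lemma \ref{lemyoung} gives $0\leq W_\eps\leq\ell_\eps/2+C(1+Z^\vartheta)$, so
$$J_\eps(F)=-\int_FV_\eps+\frac\beta2\iint K_\eps\,r(x)r(x')
-\frac\beta2\ell_\eps\Big(1-\Big(\int r\Big)^2\Big)+o(1)(1+Z^\vartheta).$$
The third term is never positive, and it is $O(\eps^2\ell_\eps)$ for a fixed bounded set $F'$.
Thus $J_\eps(F')\to J(F')$ for such sets. In particular $J_\eps(F_j)$ is bounded below. As
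$\vartheta<1$, it follows that $\int_{F_j}V$ is bounded.

Along a subsequence $\chi_{F_j}\weakto\theta$, with $0\leq\theta\leq1$. No mass escapes to infinity, so
$\int\theta=1$. By Lemma \ref{lemyoung}, a thin neighborhood of the diagonal contributes uniformly little to
the double integral. Off that neighborhood $K_\eps$ is bounded above, and it converges locally uniformly.
Therefore $\limsup J_\eps(F_j)\leq J(\theta)$. For $d\geq3$ the same argument gives $W(F_j)\to W(\theta)$.

It follows that $J(\theta)\geq J(F')$ for bounded $F'$. By truncating and dilating in $z$, this holds for all admissible $F'$.
Now replace $\theta$, on each fiber over $x$, by the centered ball of the same mass. This does not change $\rho$,
and it strictly decreases $Z$ unless it leaves $\theta$ unchanged. So $\theta=\chi_F$ for a maximizer $F$, and the convergence is strong.
\qed

\section{Non-uniqueness}\label{secuniq}

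In this section $l=1$ and $d=n-1\geq3$. The jump is caused by the fact that the exponent in the next lemma is larger than one.

\begin{lem}\label{lemsuper}
Let $k=(d+4)/(d+3)$. Then $W(F)\leq C_1T^k$, where $C_1$ depends only on $d$.
\end{lem}

\pf
Put $\sigma=\frac{d+6}{d+2}<2$ and $q=\frac{2(d+3)}{d+2}=\frac{2(d-\sigma)}{d-2}$. Then $q'=2/k$ and $\sigma q'/q=\frac{d+6}{d+4}$.
By H\"older's inequality and Lemma \ref{lemyoung},
$$\int\rho^{q'}|y|^{\sigma q'/q}\leq\Big(\int\rho|y|^2\Big)^{\frac{d+6}{2d+8}}
\Big(\int\rho^3\Big)^{\frac{d+2}{2d+8}}\leq CT .$$
With (A2) this gives $|\int\rho\varphi|\leq CT^{k/2}\|\grad\varphi\|_2$ for all $\varphi\in C_0^\infty(\R^d)$.
Finally, $2c_dW$ is the supremum of $(\int\rho\varphi)^2/\|\grad\varphi\|_2^2$.
\qed

\begin{lem}\label{lemjump}
There are $s>0$, $0<\beta_0<\beta_1$ and $w_*>0$ such that every maximizer $F$ of $J_{\beta,s}$ satisfies
\begin{equation}\label{eqjump}
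\begin{gathered}
W(F)\neq w_*\ \text{ if }\beta_0\leq\beta\leq\beta_1,\\
W(F)<w_*\ \text{ if }\beta=\beta_0,\qquad W(F)>w_*\ \text{ if }\beta=\beta_1 .
\end{gathered}
\end{equation}
\end{lem}

\pf
Choose $\beta_1$ so that $J_{\beta_1,1}$ is positive on the centered ball of volume one. Then choose $w_*$ so
small that $C_1(2\beta_1w_*)^k<w_*$. On a centered box of volume one, with length $s^{-1/4}$ in the $x_1$-direction
and equal remaining sides, $\int V\to0$ as $s\to0$. Fix $s\leq1$ so that this integral is at most $\beta_1w_*$.
Since $W\geq0$, comparison with this box shows that every maximizer satisfies
\begin{equation}\label{eqTW}
T\leq\beta W+\beta_1w_* .
\end{equation}
By Lemma \ref{lemsuper}, the inequality $\beta W\leq\beta_1w_*$ therefore implies $W<w_*$.

This excludes $W=w_*$ for $\beta\leq\beta_1$. By \eqref{eqTW} and Lemma \ref{lemyoung}, $W$ is bounded uniformly
for $\beta\leq\beta_1$. So the same implication gives $W<w_*$ for a sufficiently small $\beta_0$.
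For $\beta=\beta_1$ the maximum of $J$ is positive. Thus $T<\beta_1W$ and $W<C_1(\beta_1W)^k$, which forces $W>w_*$.
\qed

\pf[Proof of Theorem \ref{thuniq}]
Take the constants of Lemma \ref{lemjump}. By Proposition \ref{proplimit} and compactness of
$[\beta_0,\beta_1]$, the following holds for $\Omega=\Omega_\eps$ when $\eps$ is small:
\begin{quote}
$(*)$ If $E$ is optimal for $(\Omega,\alpha_\eps(\beta),m_\eps)$, then $F=S_\eps^{-1}E$ satisfies \eqref{eqjump}.
\end{quote}
Fix such an $\eps$, so small that also $\alpha_\eps(\beta_1)<\eta\mu_{\Omega_\eps}$; see \eqref{eqsmall}.
The functional $E\mapsto W(S_\eps^{-1}E)$ is continuous under convergence in measure of subsets of $\Omega_\eps$.
By Lemma \ref{lemcpt}, $(*)$ therefore also holds for smooth convex domains $\Omega\subset\Omega_\eps$ of
positive curvature that are close enough to $\Omega_\eps$. For these, $\mu_\Omega\geq\mu_{\Omega_\eps}$.

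Let $\Omega$ be any of these domains, or the box itself. Let $\mathcal B_-$ be the set of $\beta\in[\beta_0,\beta_1]$ for which
some optimal set has $W(S_\eps^{-1}E)\leq w_*$. Define $\mathcal B_+$ in the same way with $\geq w_*$.
Both sets are closed by Lemma \ref{lemcpt}. They are non-empty and cover the interval, so they have a common point.
The value $w_*$ is never attained, so at this point there are two different optimal sets.
\qed

\section{Failure of convexity}\label{secconv}

\subsection{Convex maximizers}

Let $d\in\{2,3\}$, and suppose that $F$ is a convex maximizer. It is bounded, since it has volume one.
Symmetrization in $x_1$, in $y$ or in $z$ does not decrease $W$, by (A3). It strictly decreases $\int_FV$
unless it leaves $F$ unchanged. So $F$ is symmetric in $x_1$ and rotationally symmetric in $y$ and in $z$.
Put
$$a=\sup_F|x_1|,\qquad R=\sup_F|y|,\qquad I=\beta W(F),\qquad U=\beta K*\rho .$$
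We call $(a,0,0)\in\partial F$ the {\em tip}. Define
$$N=\frac\beta2\iint\frac{|y-y'|^2}{|x-x'|^d}\,\rho(x)\rho(x'),\qquad
N_1=\frac\beta2\iint\frac{(x_1-x_1')^2}{|x-x'|^d}\,\rho(x)\rho(x').$$
Thus $N+N_1=\beta/2$ if $d=2$, and $N+N_1=I$ if $d=3$.

\begin{lem}\label{lemvirial}
$F=\{U-V\geq c\}$ with $c=U(a,0)-sa^2$. With $b=2Z/l$ we have
\begin{equation}\label{eqvirial}
N_1+2P=b,\qquad N+2Y=(d-1)b,\qquad 2I-P-T-c=b .
\end{equation}
\end{lem}

\pf
The function $U$ is continuous. Removing a small ball $B_1$ from $F$ and adding a congruent ball $B_2$ outside $F$ changes
$J$ by $\int_{B_2}(U-V)-\int_{B_1}(U-V)+o(|B_1|)$. Hence there is a constant $c$ with $U-V\geq c$ in $F$ and $U-V\leq c$ outside.
The set $\{U-V=c\}$ meets each fiber over $x$ in at most a sphere, so it is null. It contains $\partial F$, and in particular the tip.

For the first two identities, differentiate $J$ along the volume preserving maps that dilate $x_1$, respectively $y$,
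and contract $z_1$. Note that $2\int_Fz_1^2=b$. For the third, integrate by parts:
$$\int_F(U-V-c)=-\int_Fz_1\,\partial_{z_1}(U-V)=b. \qed$$

Next we compare $F$ with a cone. Let $f$ be the marginal density of $F$ in $x_1$ or in $y$, a radial function on $\R^j$ whose support has radius $r_1$.
By Brunn's theorem $f^{1/(n-j)}$ is concave on its support. Let $f_*$ be the probability density on $\R^j$ proportional to $(1-r/r_1)_+^{n-j}$, where $r$ is the radial variable.
The difference $f^{1/(n-j)}-f_*^{1/(n-j)}$ is concave in $r\in[0,r_1]$ and nonnegative at $r_1$. So $f-f_*$ changes sign at most once, from
negative to positive. Consequently
\begin{equation}\label{eqcone}
\int\varphi f\leq\int\varphi f_*\qquad\text{for all radially nonincreasing }\varphi .
\end{equation}
The same applies to the marginal in a single coordinate $z_i$.

From now on $f$ is the marginal in $x_1$, so that $f_*(x_1)=\frac n{2a}(1-|x_1|/a)_+^{n-1}$ and $f\leq n/(2a)$.

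\subsection{Dimensions $n\geq8$}

\begin{prop}\label{prophigh}
Let $d=2$ and $n\geq8$. There are $\beta,s>0$ for which no maximizer is convex.
\end{prop}

\pf
Let $F$ be a convex maximizer, with $\beta\leq1/4$ and $s\leq1$. Constants depend only on $n$ unless indicated.
Convolutions of even nonincreasing functions are again even and nonincreasing. So two applications of \eqref{eqcone} give
\begin{equation}\label{eqIcone}
\frac{2I}\beta\leq-\iint\log|x_1-x_1'|\,f(x_1)f(x_1')\leq-\log a-\Ex\log|X-X'|,
\end{equation}
where $X,X'$ are independent with density $\frac n2(1-|t|)^{n-1}$ on $(-1,1)$.

Now $I\geq J(F)$, and $J(F)$ is at least the value of $J_{\beta,1}$ on a ball. Hence \eqref{eqIcone} gives $a\leq a_0(\beta)$, independently of $s$.
Choose $s=s(\beta)\leq 1$ with $sa_0(\beta)^2\leq\beta^2$. Then $P\leq sa^2\leq\beta^2$, and \eqref{eqvirial} gives
$$b=\beta/2-N+2P\leq\beta,\qquad Y\leq b/2 .$$
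By \eqref{eqcone} the widths of $F$ in the directions $y$ and $z_i$ are at most $C\sqrt\beta$.
As $|F|=1$, it follows that $R/a\leq C\beta^{n/2}$. Therefore
$$\frac N\beta\leq\frac12\iint\frac{4R^2f(x_1)f(x_1')}{(x_1-x_1')^2+4R^2}\leq C\frac Ra\to0\qquad(\beta\to0).$$
Using \eqref{eqvirial} again, with $T=(b-N)/2+lb/2$, we find
\begin{equation}\label{eqpoh}
2I-U(a,0)=\frac{n+1}2\,b-\frac N2+P-sa^2=\beta\Big(\frac{n+1}4+o(1)\Big).
\end{equation}

On the other hand $\int_0^\infty\log(1+R^2/t^2)\,dt=\pi R$. Together with the evenness of $f$ and \eqref{eqcone}, this gives
\begin{align*}
-\frac{U(a,0)}\beta&\leq\int\log(a-x_1)f(x_1)\,dx_1+C\frac Ra\\
&\leq\log a+\frac12\Ex\log(1-X^2)+o(1).
\end{align*}
Add this to \eqref{eqIcone} and compare with \eqref{eqpoh}. We see that there is no convex maximizer for small $\beta$, provided that
\begin{equation}\label{eqPhi}
\Phi_n:=-\Ex\log|X-X'|+\frac12\Ex\log(1-X^2)<\frac{n+1}4 .
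\end{equation}

To verify \eqref{eqPhi}, let $\xi=|X|$, $\xi'=|X'|$ and $H_n=1+\frac12+\dots+\frac1n$. The signs of $X$ and $X'$ agree with probability $1/2$.
The larger of $1-\xi$ and $1-\xi'$ has density $2nt^{2n-1}$ on $(0,1)$. The ratio of the smaller to the larger has density $nt^{n-1}$. Hence
$$-\Ex\log|\xi-\xi'|=H_n+\frac1{2n}.$$
Put $\Pi=1-(1-\xi)(1-\xi')=\xi+\xi'-\xi\xi'$. Then $-\log(\xi+\xi')\leq-\log\Pi-\xi\xi'/(\xi+\xi')$, and
$$-\Ex\log\Pi=\sum_{k\geq1}\frac{n^2}{k(n+k)^2}=H_n-n\sum_{k>n}k^{-2}.$$
Consequently
$$\Phi_n\leq H_n+\frac1{4n}-\frac n2\sum_{k>n}k^{-2}-\frac12\Ex\frac{\xi\xi'}{\xi+\xi'}-\frac12\Ex\Big(\xi^2+\frac{\xi^4}2\Big).$$

For $n\geq9$ drop the last two terms and use $\sum_{k>n}k^{-2}\geq1/(n+1)$. This gives $\Phi_n<H_n-0.42<(n+1)/4$, since $H_9<2.83$.

For $n=8$ we have $H_8<2.71786$, $4\sum_{k>8}k^{-2}>0.47004$, $\Ex\xi^2=1/45$ and $\Ex\xi^4=1/495$. Also
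$\Ex\sqrt\xi=\prod_{k=1}^8\frac{2k}{2k+1}>0.2995$ and $\Ex\xi=1/9$. By the Cauchy--Schwarz inequality,
$$\Ex\frac{\xi\xi'}{\xi+\xi'}\geq\frac{(\Ex\sqrt\xi)^4}{2\,\Ex\xi}>0.0362 .$$
Thus $\Phi_8<2.71786+0.03125-0.47004-0.0181-0.0116=2.24937<9/4$.
\qed

\subsection{Dimension four}

Here $d=3$ and $l=1$. Small $\beta$ is no longer enough. We choose the parameters so that a needle would be too
expensive, while a concentrated convex set would violate the condition at the tip.

\begin{prop}\label{propfour}
Let $d=3$ and $l=1$. There are $\beta,s>0$ for which no maximizer is convex.
\end{prop}

We need three lemmas on a convex maximizer $F$. Put
$$g=-J(F)=T+P-I,\qquad L=\int f^2,\qquad U_0=U(a,0)/\beta .$$
Linear combinations of the identities \eqref{eqvirial} give
\begin{gather}
T=\tfrac32Y+\tfrac14N=4N+3g-9P,\label{eqT}\\
N=\beta U_0+g+2P-sa^2,\qquad I=4\beta U_0+6g-4sa^2 .\label{eqN}
\end{gather}
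From \eqref{eqcone} and the Cauchy--Schwarz inequality we get
\begin{equation}\label{eqmom}
\frac12\leq aL\leq\frac87,\qquad P\geq\frac{sa^2}{15},\qquad P\geq\frac{9s}{125L^2}.
\end{equation}
Indeed, $L\leq\int ff_*\leq\int f_*^2=8/(7a)$ and $\int x_1^2f_*=a^2/15$. For the last inequality take
$t^2=5\int x_1^2f$, so that $\frac45\leq\int(1-x_1^2/t^2)_+f\leq(16tL/15)^{1/2}$.

For $w>0$ define
$$W_w=\frac12\iint\big((x_1-x_1')^2+w^2|y-y'|^2\big)^{-1/2}\rho(x)\rho(x').$$

\begin{lem}\label{lemN}
$N\leq\beta L$, and $W\leq W_w+L\log w$ for $w\geq1$.
\end{lem}

\pf
For $r>0$ the kernel $k(t)=r^2(t^2+r^2)^{-3/2}$ has integral $2$. If $f_1,f_2\geq0$ are even and nonincreasing, then
$\iint k(t-t')f_1(t)f_2(t')\leq2\int f_1f_2$. This is clear for characteristic functions of centered intervals, and follows in general by superposition.

Apply this with $f_1=\rho(\cdot,y)$, $f_2=\rho(\cdot,y')$ and $r=w|y-y'|$, and integrate over $y,y'$. We get
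$-w\,\partial_wW_w\leq L$. At $w=1$ the left side is $N/\beta$.
\qed

\begin{lem}\label{lemT}
With $C_0=\frac35(\frac3{4\pi})^{2/3}$ and $C_2=(49/54)^{1/3}C_0$ we have
$$C_2L^{2/3}\leq T\leq1.033\,C_2L^{2/3}+N/4 .$$
\end{lem}

\pf
The slice of $F$ at $x_1$ has volume $f(x_1)$. The centered ball in $\R^3$ of this volume has second moment $C_0f(x_1)^{5/3}$,
so $T\geq C_0\int f^{5/3}$. Applying (A4) to $f^{1/3}$ with the exponents $3,5,6$ gives $6\int f^{5/3}\geq4^{1/3}(7L)^{2/3}$.
This proves the lower bound.

By Lemma \ref{lemvirial} the slice is $\{|y|^2+z^2\leq U(x_1,y)-sx_1^2-c\}$. The function $U(x_1,\cdot)$ is radially nonincreasing,
being an integral of convolutions of such functions. So there is a radius $r_0$ such that the $z$-fibers of the slice are at least as long
as those of the ball for $|y|<r_0$, and at most as long for $|y|>r_0$. Hence the integral of $|y|^2$ over the slice is at most that over the ball.
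By H\"older's inequality,
$$Y\leq\tfrac23C_0\int f^{5/3}\leq\tfrac23C_0L^{2/3}.$$
Now use \eqref{eqT} and $(54/49)^{1/3}<1.033$.
\qed

\begin{lem}\label{lemtip}
If $W\geq4U_0$, then $U_0\geq\frac78L$.
\end{lem}

\pf
Put $\zeta=RL$. The marginal of $F$ in $y$ is radially nonincreasing, so $Y\leq R^2/2$ and $\int_F|y|\leq2R/3$.
Its potential for the kernel $|y|^{-1}$ is largest at the origin, where it is at most $4/R$ by \eqref{eqcone}.
Hence $W_w\leq2/(wR)$. By Lemma \ref{lemN},
$$W/L\leq1+\log(2/\zeta)\ \text{ if }\zeta\leq2,\qquad W/L\leq2/\zeta\ \text{ if }\zeta\geq2 .$$
Jensen's inequality and \eqref{eqmom} give $U_0\geq(a+2R/3)^{-1}\geq L\,(\frac87+\frac23\zeta)^{-1}$.
The product of $\frac87+\frac23\zeta$ with the above bound for $W/L$ is decreasing in $\zeta$, and it is less than $3.98$ at $\zeta=0.27$.
So the hypothesis implies $\zeta<0.27$.

For $q>0$ and $k\geq0$ we have $q^{-1/2}\geq(3k-k^3q)/2$. Put $t=x_1/a$, and take $q=(1-t)^2+|y|^2/a^2$ and $k=1+t$.
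Integrate over $F$, where odd terms in $t$ drop out:
$$aU_0\geq\int_F\Big(1+t^2-\frac{t^4}2-\frac{(1+3t^2)|y|^2}{2a^2}\Big)\geq1+\frac1{15}-\frac1{140}-\frac{R^2}{a^2}.$$
Here we applied \eqref{eqcone} to $-(t^2-t^4/2)$. With $p=aL\in[\frac12,\frac87]$ we obtain
$$U_0/L\geq1.0595\,p^{-1}-0.0729\,p^{-3}.$$
The right side decreases on this interval, and it exceeds $0.878$ at $p=8/7$.
\qed

\pf[Proof of Proposition \ref{propfour}]
For $\beta>0$ put
$$\tau=\frac{C_2^3}{16\beta^2},\qquad s=s(\beta)=3\cdot10^{-4}\,\frac{\tau^3}{16\beta^2}.$$
Suppose that $J_{\beta,s(\beta)}$ has a convex maximizer for every $\beta$. For such a maximizer define $v>0$ by $4\beta L=\tau v^3$.
Then $C_2L^{2/3}=\tau v^2$ and $s/L^2=3\cdot10^{-4}\tau v^{-6}$. Lemma \ref{lemT} and \eqref{eqmom} become
\begin{gather}
\tau v^2\leq T\leq1.033\,\tau v^2+N/4,\label{eqTv}\\
P\geq2.16\cdot10^{-5}\,\tau v^{-6},\qquad sa^2\leq3.92\cdot10^{-4}\,\tau v^{-6}.\label{eqPv}
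\end{gather}

{\em Step 1. Choice of $\beta$.}
The maximum of $J_{\beta,s}$ is a finite convex function of $(\beta,s)$, so $g/\tau$ is continuous in $\beta$.
It is negative for large $\beta$, as one sees by testing with a ball.

For small $\beta$, Lemma \ref{lemyoung} gives $I\leq(T+1)/2$. By \eqref{eqTv} and \eqref{eqPv}, $T+P\geq0.11\tau$ whatever the value of $v$.
So $g\geq0.055\tau-1/2$, while $\tau\to\infty$ as $\beta\to0$. We may therefore fix $\beta$ with
$$g=0.035\,\tau .$$

{\em Step 2. $v>1/2$.}
Suppose $v\leq1/2$. Compare $F$ with its image under the volume preserving map $(x_1,y,z)\mapsto(v^3x_1,y/v,z/v)$. With $w=v^{-4}$ this gives
$$g\leq v^{-2}T+v^6P-v^{-3}\beta W_w .$$
By Lemma \ref{lemN}, $\beta W_w\geq I+\tau v^3\log v$. Multiplying by $v^3$ and using $I=T+P-g$, we get
$$(1-v^3)g\geq(1-v)T+(1-v^9)P+\tau v^3\log v .$$
Let $\Psi(v)=v^2-v^3+v^3\log v$. On $(0,1)$ this function is positive, and it first increases and then decreases. By \eqref{eqTv} and \eqref{eqPv},
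$$g/\tau\geq\Psi(v)+2.16\cdot10^{-5}\,v^{-6}.$$
For $v\leq0.29$ the second term exceeds $0.036$. For $0.29\leq v\leq0.36$ the two terms exceed $0.029$ and $0.009$ respectively.
For $0.36\leq v\leq0.5$ the first term exceeds $0.0352$. Each case contradicts Step 1.

{\em Step 3. $v>1$.}
By Step 2 and \eqref{eqPv}, $sa^2<0.026\tau$, so $4sa^2<6g$. By \eqref{eqN} we have $W\geq4U_0$. Lemma \ref{lemtip} and \eqref{eqN} now give
\begin{equation}\label{eqNlow}
N\geq\tfrac7{32}\,\tau v^3+g+2P-sa^2 .
\end{equation}
But $N\leq\beta L=\tau v^3/4$, and $sa^2-2P\leq\frac{13}{15}sa^2$ by \eqref{eqmom}. Therefore
$$0.035\leq v^3/32+3.4\cdot10^{-4}\,v^{-6}.$$
The right side is convex in $v$. It is less than $0.032$ at $v=1/2$ and at $v=1$. Hence $v>1$.

{\em Step 4. The contradiction.}
By \eqref{eqT} and \eqref{eqTv}, $\frac{15}4N+3g-9P\leq1.033\,\tau v^2$. Insert \eqref{eqNlow} and use $P\leq sa^2$:
$$\frac{27}4\cdot0.035\leq1.033\,v^2-\frac{105}{128}\,v^3+\frac{21}4\cdot3.92\cdot10^{-4}\,v^{-6}.$$
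The left side is $0.23625$. The right side decreases for $v\geq1$ and is less than $0.215$ at $v=1$. This is impossible.
\qed

\subsection{Proof of Theorem \ref{thconv}}

Take $d,l,\beta,s$ from Proposition \ref{prophigh} or Proposition \ref{propfour}. A limit in measure of convex sets is convex.
So Proposition \ref{proplimit} shows that, for small $\eps$, no optimal set for $(\Omega_\eps,\alpha_\eps(\beta),m_\eps)$ is convex.
By \eqref{eqsmall} we may assume $\alpha_\eps(\beta)<\eta\mu_{\Omega_\eps}$. By Lemma \ref{lemcpt}, the same conclusions hold for
smooth convex subdomains of positive curvature that are close enough to $\Omega_\eps$.
\qed

\section{Some open problems}\label{secopen}

\begin{prob} (Low dimensions)
Do {\rm(U)} and {\rm(C)} hold for convex domains in $\R^2$ and $\R^3$?
\end{prob}
Our proof of Theorem \ref{thuniq} cannot reach $n=3$. For $d=2$ the interaction energy of a set of diameter $a$ is at most
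of order $-\log a$ when the set is a long convex needle, so needles do not persist when the confinement in $x_1$ is removed.

\begin{prob} (The remaining dimensions)
Show that {\rm(C)} also fails for $n=5,6,7$.
\end{prob}
We expect that it does, but the comparison with cones used here is too weak in these dimensions.

\begin{prob} (Large $\alpha$)
Is every optimal set convex if $\Omega$ is convex and $\alpha\geq\abar_\Omega(A)$?
\end{prob}
In this range $u$ is subharmonic in $D$, whereas in all our examples it is strictly superharmonic.

\section*{Appendix: Standard facts}

{\bf (A1)} Let $\mu_0$ and $\hat\psi_0$ be the first Dirichlet eigenvalue and normalized eigenfunction of the box $B\subset\R^d$,
and let $p_t$ be its Dirichlet heat kernel. The inverse of $-\Delta-\mu_0$ on the orthogonal complement of $\hat\psi_0$ has the kernel
$$\Gamma(x,x')=\int_0^\infty\big(e^{\mu_0t}p_t(x,x')-\hat\psi_0(x)\hat\psi_0(x')\big)\,dt .$$
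The integral over $t\geq1$ is bounded and continuous. For $t\leq1$, the kernel $p_t$ lies between $0$ and the free heat kernel.
Near $(0,0)$ it differs from the free kernel by $O(e^{-c/t})$. This has the following consequences.
\begin{itemize}
\item If $d\geq3$, then $|\Gamma|\leq CK(x-x')$, and $\Gamma/K(x-x')\to c_d$ as $x,x'\to0$.
\item If $d=2$, then $\Gamma-c_2K(x-x')$ is bounded above on $B\times B$ and continuous at $(0,0)$.
\end{itemize}

{\bf (A2)} (Hardy--Sobolev--Maz'ya inequality; [M], [BT].) Let $d\geq3$, $x=(x_1,y)\in\R\times\R^{d-1}$, $0\leq\sigma<2$ and $q=2(d-\sigma)/(d-2)$. Then
$$\Big(\int|y|^{-\sigma}|\varphi|^q\Big)^{2/q}\leq C\int|\grad\varphi|^2\qquad\text{for }\varphi\in C_0^\infty(\R^d).$$

{\bf (A3)} (Riesz's inequality; [LL, Theorem 3.7].) If $k$ is radially nonincreasing and $f_1,f_2\geq0$, then $\iint k(t-t')f_1(t)f_2(t')$ does not
decrease when $f_1,f_2$ are replaced by their symmetric decreasing rearrangements. We apply this in one group of variables, with the others fixed.
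On bounded sets the logarithmic kernel is made positive by adding a constant.

{\bf (A4)} (Borell's inequality; [Bo].) If $\varphi$ is positive and concave on a bounded open interval, then $p\mapsto(p+1)\int\varphi^p$ is log-concave for $p>0$.

\section*{REFERENCES}
{\footnotesize

[AB] Auchmuty, J.F.G., Beals, R., Variational solutions of some nonlinear free boundary problems,
Arch. Rational Mech. Anal. 43(1971), 255--271.

[BT] Badiale, M., Tarantello, G., A Sobolev--Hardy inequality with applications to a nonlinear elliptic equation
arising in astrophysics, Arch. Ration. Mech. Anal. 163(2002), 259--293.

[BCDT] Bartolucci, D., Cosentino, P., Dutta, R., Thizy, P.-D., Uniqueness of positive solutions of the planar
Lane--Emden equation on bounded convex domains, arXiv:2612.01713.

[Bo] Borell, C., Complements of Lyapunov's inequality, Math. Ann. 205(1973), 323--331.

[CGIKO] Chanillo, S., Grieser, D., Imai, M., Kurata, K., Ohnishi, I., Symmetry breaking and other phenomena in the
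optimization of eigenvalues for composite membranes, Comm. Math. Phys. 214(2000), 315--337; arXiv:math/9912116.

[CGK] Chanillo, S., Grieser, D., Kurata, K., The free boundary problem in the optimization of composite membranes,
Contemp. Math. 268(2000), 61--81; arXiv:math/9912117.

[CK] Chanillo, S., Kenig, C.E., Weak uniqueness and partial regularity for the composite membrane problem,
J. Eur. Math. Soc. 10(2008), 705--737.

[CKT] Chanillo, S., Kenig, C.E., To, T., Regularity of the minimizers in the composite membrane problem in $\R^2$,
J. Funct. Anal. 255(2008), 2299--2320.

[CLPZZ] Chen, H.-G., Luo, P., Peng, S., Zhong, F., Zhou, Y., Uniqueness of positive solutions of the Lane--Emden equation
in smooth convex planar domains, arXiv:2611.39692.

[DYY] Delgadino, M.G., Yan, X., Yao, Y., Uniqueness and nonuniqueness of steady states of aggregation-diffusion equations,
Comm. Pure Appl. Math. 75(2022), 3--59.

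[FMP] Ferreri, L., Mazari-Fouquer, I., Prunier, R., Unstable free boundary problems in optimal control theory:
existence and regularity, arXiv:2605.00694.

[FV] Ferreri, L., Verzini, G., Asymptotic properties of an optimal principal Dirichlet eigenvalue arising in population dynamics,
J. Funct. Anal. 287(2024).

[HNS] Hamel, F., Nadirashvili, N., Sire, Y., Convexity of level sets for elliptic problems in convex domains or convex rings:
two counterexamples, Amer. J. Math. 138(2016), 499--527.

[LL] Lieb, E.H., Loss, M., {\it Analysis}, 2nd ed., Amer. Math. Soc., 2001.

[Li] Lin, C.-S., Uniqueness of least energy solutions to a semilinear elliptic equation in $\R^2$,
Manuscripta Math. 84(1994), 13--19.

[M] Maz'ya, V.G., {\it Sobolev Spaces}, Springer-Verlag, Berlin, 1985.

[Z] Zhang, Y.R.-Y., Strictly stable solutions in uniformly convex planar domains may have nonconvex superlevel sets,
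arXiv:2607.06031.

}

\end{document}
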